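\documentclass[leqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\re}{Re}

\title[Almost calibrated spheres and ellipticity]{Almost calibrated spheres in Calabi--Yau and $G_2$ manifolds with applications to quasiregular ellipticity}
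\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed manifold with holonomy $\SU(3)$ contains immersed Lagrangian $3$-spheres whose phase is uniformly arbitrarily small, and that every closed manifold with holonomy $G_2$ contains embedded $3$-spheres all of whose tangent planes are arbitrarily close to associative. After normalization, such spheres approximate every closed calibrated current. The sphere may be replaced by any closed connected oriented $3$-manifold.

It follows that all of these calibrated manifolds are quasiregularly elliptic. We also determine the cone of homology classes of quasiregular spheres, which Ikonen and Pim proposed to study, and we show that the almost calibrated spheres recover the cone of calibrated currents of Harvey and Lawson.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

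\section{Introduction}

\subsection{Background and the main theorem}
Let $\omega$ be a calibration of degree $n$ and of comass one everywhere on a Riemannian manifold $N$. Following Pankka \cite{Pa}, a continuous map $F\in W^{1,n}_{\mathrm{loc}}(M,N)$ on an oriented Riemannian $n$-manifold $M$ is a \emph{$K$-quasiregular curve} if $\|DF\|^n\le K\star F^*\omega$ almost everywhere. The pair $(N,\omega)$ is \emph{quasiregularly elliptic} if it receives a non-constant quasiregular curve from $\R^n$ \cite{He}. For closed $N$, the rescaling principle of Ikonen and Pim \cite{IP} shows that such curves are the only obstruction to normality.

The main test cases in \cite{IP} are the two calibrations of degree three that come from special holonomy. Throughout, $N$ is a closed connected Riemannian manifold of one of the following kinds.
\begin{itemize}
\item $N$ is a Calabi--Yau threefold with holonomy $\SU(3)$, K\"ahler form $\kappa$, and normalized holomorphic volume form $\Omega$ of arbitrary phase, and $\omega=\re\Omega$.
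\item $N$ is a $7$-manifold with holonomy $G_2$, and $\omega$ is the associative form.
\end{itemize}
The entire curves exhibited in \cite[Section 8]{IP} factor through a calibrated sphere, torus, or similar submanifold. These are known to exist in manifolds with symmetries or near degenerations; see for instance \cite{Jo00,HS}. Calibrated rational homology spheres are also the objects in the counting conjectures of Joyce \cite{Jo02,Jo18}. Whether a general $N$ contains a calibrated sphere is an open problem, analogous to the existence of rational curves on Calabi--Yau manifolds.

We solve this problem up to an arbitrarily small angle. An immersion $f\colon M\to N$ of an oriented $3$-manifold is \emph{$\eps$-calibrated} if $\omega\ge1-\eps$ on \emph{every} oriented tangent plane of $f$. A real $3$-current $T$ of finite mass is \emph{calibrated} if its mass equals $T(\omega)$.

\begin{theorem}\label{thm:main}
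Let $T$ be a closed calibrated current on $N$ and let $M$ be a closed connected oriented $3$-manifold. Then there are numbers $\eps_j\to0$ and $n_j>0$ and smooth $\eps_j$-calibrated immersions $f_j\colon M\to N$ such that
\[
 n_j^{-1}(f_j)_*[M]\to T\quad\text{weakly}.
\]
If the holonomy is $\SU(3)$, the immersions are Lagrangian. If it is $G_2$, they are embeddings.
\end{theorem}

The theorem always applies to the parallel current $T_0(\beta)=\int_N\beta\wedge\star\omega$, and then the images equidistribute. In the Calabi--Yau case $f_j^*\Omega=e^{i\vartheta_j}\vol$, and the phases $\vartheta_j$ tend to zero uniformly. No assumption is made on the K\"ahler class.

\subsection{Quasiregular ellipticity and the cone of spheres}
An $\eps$-calibrated immersion of a closed manifold is quasiregular if $\eps<1$. Taking $M=\Sph^3=\R^3\cup\{\infty\}$, we obtain the following.

\begin{corollary}
Every closed manifold with holonomy $\SU(3)$ or $G_2$ is quasiregularly elliptic. For each $\eps>0$, the entire curve can be chosen to be an $\eps$-calibrated immersion.
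\end{corollary}

Ikonen and Pim suggest in \cite[Section 1.2]{IP} that the classes of quasiregular spheres should give a non-trivial invariant of $(N,\omega)$. The next result shows that the cone of all such classes remembers only $[\omega]$, whereas its refinement by the angle is a classical invariant. Let $\mathcal C\subset H_3(N;\R)$ be the cone of classes of closed calibrated currents. Let $\mathcal C_\eps$ be the closed convex cone spanned by the classes of $\eps$-calibrated immersed spheres.

\begin{theorem}\label{thm:cone}
\leavevmode
\begin{enumerate}
\item A class $\gamma\in H_3(N;\Q)$ has a positive multiple represented by a non-constant quasiregular curve $\Sph^3\to(N,\omega)$ if and only if $\langle\omega,\gamma\rangle>0$.
\item We have $\bigcap_{\eps>0}\mathcal C_\eps=\mathcal C$. For each $\eps>0$, every rational class in the relative interior of $\mathcal C$ has a positive multiple represented by an $\eps$-calibrated sphere, Lagrangian or embedded as in Theorem~\ref{thm:main}.
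\end{enumerate}
\end{theorem}

\subsection{Associative spheres}
In the $G_2$ case, the remaining angle can be absorbed into the ambient structure.

\begin{corollary}\label{cor:g2}
Let $N$ have holonomy $G_2$ and let $M$ be a closed connected oriented $3$-manifold. Then $\omega$ is a uniform limit of closed $G_2$-structures in the class $[\omega]$, each of which has an embedded associative submanifold diffeomorphic to $M$.
\end{corollary}

These structures need not be torsion-free. We do not obtain exactly calibrated spheres for the given structure, and we do not bound the distortion $K$ of our entire curves.

\begin{remark}
The analogue of Theorem~\ref{thm:main} fails for K\"ahler calibrations of degree two, even on simply connected manifolds. An $\eps$-calibrated $2$-sphere is $(1-\eps)^{-1}$-quasiregular in a conformal parametrization. If such spheres exist for $\eps\to0$, then suitable dilations of them form a non-normal family, and \cite[Theorem 1.1]{IP} produces a non-constant entire holomorphic curve. This is impossible for the hyperbolic surfaces in $\C P^3$ of Brody and Green \cite{BG}.
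\end{remark}

\subsection{Earlier work and the method}
The point of Theorem~\ref{thm:main} is that it controls the topology and all tangent planes at the same time. Donaldson \cite{Do} controls all tangent planes in symplectic manifolds, but the topology of his submanifolds cannot be prescribed. Cattalani \cite{Ca} approximates the complex cycles of Sullivan \cite{Su} by surfaces which are nearly holomorphic outside a small set. The approximation results of White \cite{Wh} and of Almgren--Browder--Caldini--De~Lellis \cite{ABCD} control mass rather than each tangent plane. The Gromov--Lees $h$-principle \cite{Gr} gives Lagrangian immersions without a bound on the phase.

We first replace $T$ by a simplicial cycle which has positive weights, nearly calibrated simplices, and simply connected support. This uses Whitney forms \cite{Why} and a version of Thurston's jiggling \cite{Th} in a rescaled frame bundle. We then realize the cycle so that all sheets through a vertex coincide near it. Over these flat spots, a theorem of Berstein and Edmonds \cite{BE} allows arbitrary changes of topology without creating new tangent planes. Finally, simple connectivity lets us move a whole surgery link into the flat spots. This last step is related to Edmonds' deformation of maps to branched coverings \cite{Ed}.

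\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:branched} we state a version of the main theorem for branched immersions and deduce the results above from it. The remaining sections prove that version. Section~\ref{sec:bundle} sets up the rescaled geometry, Section~\ref{sec:cycle} constructs the cycle, and Section~\ref{sec:topology} prescribes the topology.

\section{Preliminaries}\label{sec:prelim}

\subsection{Holonomy and currents}
Write $m=\dim N$ and let $H$ be the holonomy group. We refer to \cite{HL,Jo00} for the following facts. The group $\pi_1(N)$ is finite, and $H$ acts transitively on the calibrated planes of $\R^m$. The module $\Lambda^3\R^m$ is the sum of its invariant part, a copy of $\R^m$, and an irreducible module $V$ of dimension $12$ or $27$. A harmonic $3$-form is the sum of a parallel form and a form with values in $V$. For $G_2$ and a unit vector $a$, the cross product with $a$ is a complex structure on $a^\perp$, and $a$ together with any complex line spans an associative plane.

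We identify oriented planes with unit simple $3$-vectors. A current is calibrated exactly when it is the integral of calibrated planes against a finite positive measure. The uniform measure gives a positive multiple of $T_0$. A current is \emph{smooth} if it is a smooth multivector field times a smooth measure. We write $(T\res\beta)(\gamma)=T(\beta\wedge\gamma)$.

\subsection{Branched immersions}
A map $f\colon M\to N$ on an oriented $3$-manifold is a \emph{branched immersion} if locally it is either an embedding or of the form
\begin{equation}\label{eq:branch}
 f(t,w)=\iota(t,w^2),\qquad (t,w)\in\R\times\C,
\end{equation}
with $\iota$ a smooth embedding. The tangent planes of $f$ are those of these embeddings. We give $M$ the smooth structure defined by these charts, which is harmless since homeomorphic $3$-manifolds are diffeomorphic.

If $M$ is closed, the branch points form a link. Near a component of it, $f$ factors through the quotient by $w\mapsto-w$, which is an immersed solid torus. We use normal coordinates around its core and choose the framing so that the longitude lifts. Then \eqref{eq:branch} holds along the whole component, with $\iota$ an immersion and $D\iota$ isometric along the core.

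\subsection{Two extension theorems}
A branched covering of degree $d$ is \emph{simple} if each fiber has at least $d-1$ points. In dimension three its branch set is then a $1$-manifold, and the local model is \eqref{eq:branch}. All our branched coverings preserve orientation.

\begin{theorem}[Berstein--Edmonds]\label{thm:BE}
Let $W$ be a compact connected oriented $3$-manifold with non-empty boundary. Every simple branched covering $\partial W\to\Sph^2$ of total degree at least three extends to a simple branched covering from $W$ onto the closed $3$-ball.
\end{theorem}

\begin{proof}
For connected $\partial W$ this is \cite[6.2--6.3]{BE}. In general, join the components of $\partial W$ in the pattern of a tree by disjoint proper arcs. A regular neighbourhood of the boundary and the arcs is $\partial W\times[0,1]$ with $1$-handles attached. It is a simple branched cover of $\Sph^2\times[0,1]$: for each handle, add to the product covering a trivial branch arc with both ends on the inner sphere, whose monodromy exchanges two sheets from the two components being joined. The rest of $W$ is connected and has connected boundary, so the first case applies to it.
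\end{proof}

We also use Bing's extension theorem \cite[Theorem I.2.A]{Bi}: \emph{a finite geometric simplicial complex in $\R^3$ is, without subdivision, a subcomplex of a geometric triangulation of $\R^3$.}

\section{The branched approximation theorem and its consequences}\label{sec:branched}

Currents and rational classes lift to the universal cover of $N$, and their lifts project to positive multiples of them. In dimension seven, immersed $3$-manifolds become embedded after a $C^1$-small perturbation. Hence we assume from now on that \emph{$N$ is simply connected}.

Let $\Fr\to N$ be the principal $H$-bundle of adapted frames. Fix an oriented $3$-plane $e_0$ in $\R^m$, and denote by $e(\xi)$ its image under a frame $\xi$. We treat two settings together. In the \emph{free setting}, $e_0$ is arbitrary. In the \emph{Lagrangian setting}, $H=\SU(3)$ and $e_0=\R^3\subset\C^3$.

Let $T=\eta\,\vol$ be a smooth closed $3$-current and let $\rho>0$ be a smooth function on $\Fr$. A bar denotes the average over the fibers of $\Fr$, and $\|\rho\|=\int_N\bar\rho$. We say that $(T,\rho)$ is \emph{$\sigma$-admissible} if
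\begin{equation}\label{eq:adm}
 |\eta-\overline{\rho e}|\le\sigma\bar\rho\quad\text{on }N,
\end{equation}
and, in the Lagrangian setting, $T\res\kappa=0$.

\begin{theorem}\label{thm:branched}
For every $\alpha>0$ there is $\sigma>0$ with the following property. If $(T,\rho)$ is $\sigma$-admissible and $M$ is a closed connected oriented $3$-manifold, then there are a branched immersion $f\colon M\to N$ and $n>0$ such that:
\begin{enumerate}
\item each tangent plane of $f$ is within distance $\alpha$ of some plane $e(\xi)$ at the same point, and is Lagrangian in the Lagrangian setting;
\item $|n^{-1}f_*[M](\beta)-T(\beta)|\le\alpha\|\rho\|\,\|\beta\|_{C^1}$ for all $3$-forms $\beta$;
\item if the class of $T$ is rational, then $f_*[M]$ is homologous to $nT$.
\end{enumerate}
\end{theorem}

In the next two lemmas $e_0$ is calibrated, and the setting is Lagrangian for $\SU(3)$ and free for $G_2$.

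\begin{lemma}\label{lem:smooth}
Let $T=T_1+aT_0$, where $T_1$ is closed and calibrated and $a>0$. For each small $\sigma>0$, $T$ is a weak limit of currents $T'$ homologous to $T$ which belong to $\sigma$-admissible pairs $(T',\rho)$ with $\|\rho\|\le2T(\omega)$.
\end{lemma}

\begin{proof}
Choose vector fields $Z_1,\dots,Z_k$ spanning $TN$, Hamiltonian in the Lagrangian setting. Let $\phi_u$ be the time-one flow of $\sum u_iZ_i$. For a smooth probability density $\chi$ concentrated near $0\in\R^k$, put
\[
 T'=aT_0+\int(\phi_u)_*T_1\,\chi(u)\,du.
\]
This current is smooth because $u\mapsto\phi_u(x)$ is a submersion. It is homologous to $T$, it satisfies $T'\res\kappa=0$ in the Lagrangian setting, and it tends to $T$ as $\chi$ concentrates. At each point, its density is a non-zero positive combination of planes which are uniformly close to calibrated ones. So on each fiber, \eqref{eq:adm} holds strictly with a positive measure in place of $\rho$, and hence with a smooth positive function. The strict inequality is an open and convex condition on $\rho$, so a partition of unity gives a global $\rho$. Evaluating \eqref{eq:adm} on $\omega$ bounds $\|\rho\|$.
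\end{proof}

\begin{lemma}\label{lem:resolve}
If $\alpha$ is small, a branched immersion $f$ satisfying Theorem~\ref{thm:branched}\,(1) is a $C^1$-limit of $O(\alpha)$-calibrated immersions, which are Lagrangian in the Lagrangian setting.
\end{lemma}

\begin{proof}
We modify $f$ near each branch circle, using \eqref{eq:branch}. Let $\chi(w)$ be a cutoff function equal to one near $0$, and let $s>0$ be small.

In the $G_2$ case, choose along the core an oriented orthonormal frame $a_1,a_2,a_3$ of an associative plane, within $O(\alpha)$ of the coordinate frame of $\iota$. Choose also a unit field $\nu$ normal to this plane, which is possible because the normal bundle has rank four. Give $a_1^\perp$ its complex structure, so that $a_3=ia_2$. In tubular coordinates, set
\[
 f_s(t,w)=\iota(t,w^2)+s\chi(w)\,w\,\nu(t).
\]
For small $|w|$ we have $\partial_tf_s=a_1+O(\alpha+|w|+s)$. The differential in $w$ equals the injective complex linear map $\zeta\mapsto\zeta(2wa_2+s\nu)$ up to a relative error of the same order. So $f_s$ is an immersion there, with tangent planes within $O(\alpha+|w|+s)$ of associative ones.

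In the Lagrangian case, extend $\iota$ to a symplectic immersion of a neighbourhood of the zero section in the cotangent bundle of the solid torus, with fibers orthogonal to $\iota$. Its differential along the core is unitary. Write $z=w^2$, and let $f_s(t,w)$ be the image of the covector $s\,d(\chi\re w^3)$ at $(t,z)$. This map is Lagrangian. Near $w=0$ the covector equals $\frac32s\re(w\,dz)$, so $f_s$ is a smooth immersion. In the flat coordinates it is there the product of a line and the gradient graph of the harmonic function $s\re z^{3/2}$, which is special Lagrangian. Thus its phase in $N$ is $O(\alpha+|w|+s)$.

In both cases we fix a small $r\le\alpha$ and use these estimates on $|w|\le r$. On $|w|\ge r$ the map $f$ is an immersion, and $f_s\to f$ smoothly as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:smooth} to $T+aT_0$, then Theorem~\ref{thm:branched}, and then Lemma~\ref{lem:resolve}. Let $a$ and $\alpha$ tend to zero and take a diagonal sequence.
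\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
We begin with (2). Theorem~\ref{thm:main} gives $\mathcal C\subset\mathcal C_\eps$. By weak compactness, a class $\gamma\in\mathcal C_\eps$ contains a closed current of mass at most $\langle\omega,\gamma\rangle/(1-\eps)$. Letting $\eps\to0$ gives the reverse inclusion. A class in the relative interior of $\mathcal C$ contains a current $T_1+aT_0$ as in Lemma~\ref{lem:smooth}. The last claim of (2) therefore follows from Theorem~\ref{thm:branched}\,(3) and Lemma~\ref{lem:resolve}.

In (1), the necessity follows by integrating the distortion inequality. Suppose that $\langle\omega,\gamma\rangle>0$. The harmonic current in $\gamma$ has density $\eta_0+\eta_1$, where $\eta_0$ is parallel, $\omega(\eta_0)>0$, and $\eta_1$ has values in $V$. We use the free setting. Let $b_1,b_2,b_3$ be an oriented orthonormal basis of a calibrated plane, and for small $c>0$ put
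\[
 e_0=b_1\wedge b_2\wedge\bigl(cb+\sqrt{1-c^2}\,b'\bigr).
\]
For $G_2$, take $b=b_3$ and any unit normal $b'$ to the calibrated plane. For $\SU(3)$, take $b'=ib_2$ and $b=e^{i\vartheta}b_3$ with $\vartheta=\arg\Omega(\eta_0)$. The invariant component of $e_0$ is then $c'\eta_0$, where $c'$ is a fixed positive multiple of $c$.

The forms in the summand $\R^m$ are the contractions of $\star\omega$ with a vector, respectively the products of $\kappa$ with a covector. Their comass is at most $1/\sqrt2$ times their norm. Hence the $V$-component $v$ of $e_0$ satisfies $|v|^2\ge1/4$ when $c$ is small. Thus
\[
 \rho(\xi)=\frac1{c'}+\frac{\dim V}{|v|^2}\,\langle\xi v,\eta_1\rangle
\]
is positive for small $c$. By Schur orthogonality, $\overline{\rho e}=\eta_0+\eta_1$, so we have a $0$-admissible pair.

Theorem~\ref{thm:branched} now gives a branched immersion of $\Sph^3$ in a positive multiple of $\gamma$, with $\omega\ge\omega(e_0)/2>0$ on its tangent planes. Reparametrize it so that it becomes $\iota(t,w^2/|w|)$ near the branch link. The result is Lipschitz with Jacobian bounded from below, so it is a quasiregular curve.
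\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:g2}]
Embed $M$ with tangent planes within $\alpha$ of associative ones. Choose a smooth automorphism $L=I+O(\alpha)$ of $TN|_M$ which takes $TM$ to associative planes. Choose a function $h=1+O(\alpha)$ such that $\beta=hL^*\omega-\omega$ vanishes on $TM$. Every $3$-covector vanishing on $TM$ is a sum of products of conormal covectors with $2$-covectors. Hence there is a $2$-form $\zeta$ near $M$ with $\zeta=0$, $d\zeta=\beta$ and $|\nabla\zeta|=O(\alpha)$ along $M$. If $\chi$ is a cutoff at a sufficiently small distance from $M$, then $d(\chi\zeta)=O(\alpha)$. The closed $G_2$-structure $\omega+d(\chi\zeta)$ equals $hL^*\omega$ along $M$, so it makes $M$ associative.
\end{proof}

\section{The rescaled frame bundle}\label{sec:bundle}

\subsection{Lifting the current}
In the free setting, let $G=\Fr$ and $\theta=0$. In the Lagrangian setting we need a primitive of $\kappa$. Let $P\to N$ be the principal torus bundle whose Chern classes form a basis of $H^2(N;\Z)$. It is simply connected by the homotopy sequence. For a suitable real basis of the Lie algebra, it has a connection $(\theta_1,\dots,\theta_b)$ whose curvatures $\kappa_i=d\theta_i$ represent a basis of $H^2(N;\R)$, with $\kappa_1=\kappa$. We put $G=\Fr\times_NP$ and $\theta=\theta_1$.

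In both settings, $\pi\colon G\to N$ is a principal bundle with a connection, and $G$ is closed and simply connected. Let $\nu$ be the measure on $G$ which combines the volume of $N$ with the Haar probability measures on the fibers. For an admissible pair we put $\mu=\rho\nu$, so that $\mu(G)=\|\rho\|$.

\begin{lemma}\label{lem:lift}
If $(T,\rho)$ is $\sigma$-admissible, there is a smooth closed $3$-current $\widetilde T=t\mu$ on $G$ with
\[
 \pi_*\widetilde T=T,\qquad\widetilde T\res\theta=0,\qquad|D\pi(t)-e|\le\sigma.
\]
\end{lemma}

\begin{proof}
In the Lagrangian setting we first lift $T$ to $P$. Define a torus-invariant current by its values on invariant forms:
\[
 T_P\Bigl(\beta_0+\sum_i\theta_i\wedge\beta_i+\sum_{i<j}\theta_i\wedge\theta_j\wedge\beta_{ij}+\cdots\Bigr)
 =T(\beta_0)+\sum_iR_i(\beta_i)+\sum_{i<j}R_{ij}(\beta_{ij}).
\]
Here $R_i$ and $R_{ij}$ are smooth currents on $N$. This current is closed if
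\[
 \partial R_i=T\res\kappa_i,\qquad\partial R_{ij}=R_i\res\kappa_j-R_j\res\kappa_i.
\]
We take $R_1=0$ and $R_{1j}=0$, so that $T_P\res\theta=0$. For $i\ge2$ the first equation is solvable because $H_1(N;\R)=0$. By adding closed currents we arrange that $R_i(\kappa_j)=0$ for all $j$. Then the $0$-current $R_i\res\kappa$ is a boundary. Since contraction with $\kappa$ maps $\Lambda^3TN$ onto $TN$, we can write $R_i\res\kappa=\partial(Q\res\kappa)=(\partial Q)\res\kappa$ with $Q$ smooth. After subtracting $\partial Q$ we have $R_i\res\kappa=0$, and the second equation holds when one index is $1$. For the other indices it is solvable, because its right side has integral zero. In the free setting, put $P=N$ and $T_P=T$.

Next write $T_P(\beta)=\int_P\beta\wedge\psi$. Let $\Psi$ be the product of the Chern--Simons forms on $\Fr$ of the two basic invariant polynomials of $H$. On each fiber these forms restrict to the primitive generators of the cohomology of $H$. So $\Psi$ restricts to an invariant volume form, which we normalize. Each term of $d\Psi$ contains a form of degree at least four from $N$, and $\psi$ has codegree three. Therefore $\psi\wedge\Psi$ is closed. It defines a closed current $t_1\nu$ on $G$ which is annihilated by $\theta$ and satisfies $D\pi(t_1)=\eta$.

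Finally, put $r=(\eta-\overline{\rho e})/\bar\rho$, so that $|r|\le\sigma$. The field $(e+r)\rho-\eta$ has fiber average zero. Write it as $\sum_jg_j\eta_j$, where the $g_j$ are functions on $\Fr$ with $\bar g_j=0$ and the $\eta_j$ are $3$-vector fields on $N$. In the Lagrangian setting $e$ and $\eta$ have zero contraction with $\kappa$, and we choose the $\eta_j$ with the same property. Solving a Laplace equation on the fibers gives $g_j=-\operatorname{div}Z_j$ with $Z_j$ tangent to the $H$-orbits. Let $\tilde\eta_j$ be the horizontal lifts and consider the $4$-current
\[
 U=\sum_j(Z_j\wedge\tilde\eta_j)\,\nu .
\]
Testing on products of functions with forms from $N$ shows that $D\pi$ maps the density of $\partial U$ to $\sum_jg_j\eta_j$. Both $U\res\theta$ and $U\res d\theta$ vanish, and hence so does $(\partial U)\res\theta$. Thus $\widetilde T=t_1\nu+\partial U$ satisfies $D\pi(t)=e+r$ and has the required properties.
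\end{proof}

\subsection{Charts and discs}
Split $\R^m=e_0\oplus e_0^\perp$. For $\xi\in G$, choose coordinates $(x,y)\in\R^3\times\R^{m-3}$ centered at $\pi(\xi)$ and depending smoothly on $\xi$, whose coordinate frame at the center is the frame of $\xi$. In the Lagrangian setting we take Darboux coordinates, and we define a function $z$ near $\xi$ by
\[
 dz=\theta+y\cdot dx,\qquad z(\xi)=0.
\]
In the free setting $z$ is omitted. Complete these functions by fiber coordinates $w$ to charts $(x,y,z,w)$ of $G$ centered at $\xi$, with bounds uniform in $\xi$.

Let $0<\ell\le\eps$. The \emph{rescaled chart} at $\xi$ is
\[
 (\hat x,\hat y,\hat z,\hat w)=\Bigl(\frac x\ell,\frac y{\eps\ell},\frac z{\eps\ell^2},\frac w\eps\Bigr).
\]
Fix a metric $|\cdot|_0$ on $G$. For $v\in T_\zeta G$, let $(v',v'')\in e_0\oplus e_0^\perp$ be the components of $D\pi(v)$ in the frame of $\zeta$. From now on, distances in $G$ refer to the metric
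\begin{equation}\label{eq:metric}
 |v|_g^2=\frac{|v'|^2}{\ell^2}+\frac{|v''|^2}{\eps^2\ell^2}+\frac{\theta(v)^2}{\eps^2\ell^4}+\frac{|v|_0^2}{\eps^2}.
\end{equation}
Constants $C$ depend only on $N$ and $e_0$, and constants in $O_A$ may also depend on $A$. \emph{We always assume that $\eps$ is small in terms of the parameters $A$ in use.} These parameters will be fixed independently of $\eps$, $\ell$ and $(T,\rho)$.

\begin{lemma}\label{lem:chart}
In each rescaled chart, the ball of radius $A$ about the center lies in a coordinate box of size $O_A(1)$. On the box of size $A$, the metric $g$ is $O_A(1)$-bi-Lipschitz to the Euclidean metric, and
\begin{equation}\label{eq:dx}
 d\hat x(v)=v'/\ell+O_A(\eps)|v|_g.
\end{equation}
\end{lemma}

\begin{proof}
On both the ball and the box, the $|\cdot|_0$-distance to the center is $O_A(\eps)$. So the frame differs from the coordinate frame by $O_A(\eps)$. This gives
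\begin{gather*}
 \frac{v'}\ell=d\hat x+O_A(\eps)(|d\hat x|+|d\hat y|),\qquad
 \frac{v''}{\eps\ell}=d\hat y+O_A(1)|d\hat x|+O_A(\eps)|d\hat y|,\\
 \frac{\theta}{\eps\ell^2}=d\hat z-\hat y\cdot d\hat x,\qquad
 C^{-1}|d\hat w|\le\frac{|v|_0}\eps\le C|(d\hat x,d\hat y,d\hat z,d\hat w)|.
\end{gather*}
Along a path of length at most $A$ from the center, these formulas bound first $\hat x,\hat y,\hat w$ and then $\hat z$. They also give the other two claims.
\end{proof}

A \emph{$B$-graph} over an open subset of $\R^3$ is a submanifold of $(\hat x,\hat y,\hat z)$-space given by a smooth function $u$ as follows:
\[
 \hat y=u(\hat x),\ \ \|u\|_{C^1}\le B\quad\text{(free)};\qquad
 \hat z=u(\hat x),\ \hat y=\nabla u(\hat x),\ \ \|u\|_{C^2}\le B\quad\text{(Lagrangian)}.
\]
Its projection to $N$, oriented by $\hat x$, is called a \emph{sheet}. Over $|\hat x|\le A$, the tangent planes of a sheet are within $O_{A,B}(\eps)$ of planes $e(\xi)$. They are Lagrangian in the Lagrangian setting.

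Consider two charts whose centers are at distance at most $A$. The transition map descends to $(\hat x,\hat y,\hat z)$-space and preserves $\theta$. By Lemma~\ref{lem:chart}, its derivative is bounded on bounded sets, and it changes $\hat x$ by a translation up to a $C^1$-error $O_A(\eps)$. Hence a $B$-graph over a convex subset of $\{|\hat x|\le A\}$ in one chart is an $O_{A,B}(1)$-graph in the other.

For small $x\in\R^3$, let $s(\xi,x)$ be the endpoint of the horizontal lift, starting at $\xi$, of the segment from $(0,0)$ to $(x,0)$. The functions $y$ and $z$ vanish on this disc, so $s(\xi,\cdot)^*\theta=0$. Its frames deviate from the coordinate frame by $O(|x|)$. By \eqref{eq:metric} and \eqref{eq:dx}, we therefore have the following.
\begin{itemize}
\item[(D)] On $\{\ell|X|\le\eps\}$, the map $X\mapsto s(\xi,\ell X)$ is $C$-Lipschitz. In the rescaled chart at $s(\xi,\ell X_0)$, its $\hat x$-coordinate is $X-X_0+O_A(\eps)$ for $|X-X_0|\le A$.
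\end{itemize}

\subsection{Fat simplices and their realization}
A \emph{simplex} is a set of at most four points of $G$. We use finite real oriented chains of simplices, with the $\ell^1$-norm $\|\cdot\|$. The \emph{support} of a chain is the abstract complex generated by its simplices. The \emph{shadow} of a simplex is the convex hull of the $\hat x$-coordinates of its vertices in a nearby chart. Up to translation, a change of chart moves these coordinates only by $O_A(\eps)$.

A simplex is \emph{$A$-fat} if its diameter is at most $A$ and each $k$-face, $k\ge1$, has a shadow of $k$-volume at least $1/A$ in the chart of each of its vertices. An oriented fat tetrahedron is \emph{positive} if its shadow is positively oriented. This does not depend on the chart.

\begin{lemma}\label{lem:realize}
Let $\K$ be a finite complex of $A$-fat simplices. There are a Lipschitz map $\Phi\colon\K\to N$ and sheets $S_\tau\supset\Phi(\tau)$, for $\tau\in\K$, with the following properties.
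\begin{enumerate}
\item In the chart of a vertex of $\tau$, the sheet $S_\tau$ comes from an $O_A(1)$-graph, and $\hat x\circ\Phi|_\tau$ is within $O_A(\eps)$ of the affine parametrization of the shadow in the Lipschitz norm. The map $\Phi$ is smooth on edges.
\item If $\tau'$ is a face of $\tau$, then $S_{\tau'}$ and $S_\tau$ coincide near $\Phi(\tau')$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $k=\dim\tau$, we construct a $B_k$-graph over the $1$-neighbourhood of the shadow of $\tau$ which agrees with the graph of each face over the $r_k$-neighbourhood of the shadow of that face. Here $B_k$ and $r_k\le1$ depend only on $A$. For a vertex we take $u=0$.

For $k\ge1$, write the graphs of the proper faces in the chart chosen for $\tau$. Each is defined over the $\frac12$-neighbourhood of its shadow. Any two of them agree over the $(r_{k-1}/2)$-neighbourhood of the shadow of their common face. By fatness there is $r_k<\frac14$ such that the $2r_k$-neighbourhoods of the shadows of two faces meet only inside this set, and do not meet if the faces are disjoint. So the defining functions fit together on the $2r_k$-neighbourhood of the boundary of the shadow. We multiply the resulting function by a cutoff equal to one on the $r_k$-neighbourhood. This defines $S_\tau$.

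The map $\Phi$ is also defined inductively, starting from $\pi$ on the vertices. On $\partial\tau$, the difference between $\hat x\circ\Phi$ and the affine parametrization has Lipschitz norm $O_A(\eps)$. Extend this difference to $\tau$ with a comparable norm, affinely if $\tau$ is an edge, and lift to $S_\tau$.
\end{proof}

We call such a map $\Phi$ a \emph{realization} of $\K$.

\section{Positive cycles with simply connected support}\label{sec:cycle}

\begin{proposition}\label{prop:cycle}
There is $A$ such that for every sufficiently small $\eps$ there is $\sigma>0$ with the following property. For each $\sigma$-admissible pair $(T,\rho)$ there are $\ell\in(0,\eps]$ and a $3$-cycle $c$ such that:
\begin{enumerate}
\item $c$ is a combination of positive $A$-fat tetrahedra with positive coefficients;
\item the support $\K$ of $c$ is connected and simply connected;
\item for a realization $\Phi$ of $\K$, the current $\Phi_*c$ is homologous to $T$, and
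\[
 |\Phi_*c(\beta)-T(\beta)|\le C\eps\|\rho\|\,\|\beta\|_{C^1}\quad\text{for all $3$-forms }\beta.
\]
\end{enumerate}
\end{proposition}

We start from a weighted sum of triangulated cubes. We close it up by a chain of small weight, and then absorb the negative part of that chain by modifying the cubes.

\subsection{Cubes and insertions}
Let $\delta=R\ell\le\eps$, where $R$ is a large even integer. Let $Q_\xi$ be the image of the oriented cube $[-R/2,R/2]^3$ under $X\mapsto s(\xi,\ell X)$, regarded as a current on $G$. Triangulate $\R^3$ in the standard periodic way, with six tetrahedra in each unit cube. The images of the vertices define a chain $q_\xi$, whose tetrahedra are positive and $C$-fat by (D). A \emph{block} $B$ is a lattice subcube of even side length, and $q_B$ is the corresponding part of $q_\xi$.

\begin{lemma}\label{lem:insert}
For every $A$ there are $A'$ and an even integer $L$ with the following property. Let $B$ be a block of side $L$ with center $\zeta\in G$, and let $\tau$ be either
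\begin{enumerate}
\item[(a)] a positive $A$-fat tetrahedron within distance $A$ of $\zeta$, or
\item[(b)] an $A$-fat triangle with vertex $\zeta$.
\end{enumerate}
Then there is a triangulated ball $q(B,\tau)$, consisting of at most $A'$ positive $A'$-fat tetrahedra, which contains $\tau$ and has the same boundary as $q_B$. In case \emph{(b)} it also contains an edge path of $q_B$ from $\zeta$ to the boundary. All its other interior vertices can be chosen outside any given finite set.
\end{lemma}

\begin{proof}
In the chart at $\zeta$, the shadow of $\tau$ belongs to a compact family of non-degenerate simplices in $\R^3$ which depends only on $A$. Choose $L$ so that all of them lie in $[-L/4,L/4]^3$.

Fix a member $\tau_0$ of the family. In case (b) it is a triangle with a vertex at the origin, so one of the two halves of the first coordinate axis meets it only at that vertex. Consider the complex formed by $\tau_0$, the triangulated boundary of $[-L/2,L/2]^3$, and in case (b) the lattice path along this half-axis. By Bing's theorem it extends to a triangulation of the cube. If all vertices are moved slightly, the tetrahedra remain positively oriented and their volumes remain bounded from below. By compactness, finitely many such triangulations serve the whole family.

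We assign to the prescribed vertices the corresponding points of $\tau$ and of the block. To each other vertex $X$ we assign $s(\zeta,\ell X')$, with $X'$ a generic point near $X$. The lemma now follows from (D).
\end{proof}

We also need points in general position. The $\frac1{100}$-neighbourhoods of $24$ planes do not cover the unit ball of $\R^3$, as a comparison of volumes shows. By (D) there is therefore a constant $C_0\ge2$ with the following property.
\begin{itemize}
\item[(J)] Given $\xi\in G$ and at most $24$ proper affine subspaces of $\R^3$, there is a point within distance $C_0-1$ of $\xi$ whose $\hat x$-coordinate, in the chart at $\xi$, has distance at least $\frac1{100}$ from all of them.
\end{itemize}

\subsection{Proof of Proposition~\ref{prop:cycle}}
The constants $A_0,A_1,A$ and the block sizes $L_1,L_2$ below depend only on $N$ and $e_0$. After them we choose $\eps$ and then $\sigma$. Given $(T,\rho)$, we then choose $\delta$, and finally $R$, a multiple of $L_1L_2$. We set $\ell=\delta/R$.

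\smallskip\noindent\emph{Step 1: Closing up the cubes.}
Let $\{p_i\}$ be a maximal $1$-separated set in $G$. By Lemma~\ref{lem:chart}, the balls of radius two about these points have overlap at most $C$. They carry a smooth partition of unity $\{\lambda_i\}$ with $|d\lambda_i|_g\le C$ and $\lambda_i(p_i)>0$. Put
\[
 m_i=\ell^{-3}\int_G\lambda_i\,d\mu>0.
\]
For a $k$-current $U$ on $G$, define
\[
 \W U=\sum_{i_0,\dots,i_k}U(\lambda_{i_0}\,d\lambda_{i_1}\wedge\dots\wedge d\lambda_{i_k})\,[p_{i_0},\dots,p_{i_k}],
\]
and let $\W_iU$ be the part of the sum with $i_0=i$. Since $\sum\lambda_i=1$, the operator $\W$ commutes with $\partial$.

As $x\to0$, the diffeomorphisms $s(\cdot,x)$ of $G$ tend smoothly to the identity. Hence, with $o(1)$ denoting errors which tend to zero uniformly as $\delta\to0$,
\begin{equation}\label{eq:push}
 s(\cdot,x)_*\mu=(1+o(1))\mu\quad\text{for }|x|\le\delta.
\end{equation}
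For the same reason, the current $T_\delta=\delta^{-3}\int Q_\xi\,d\mu(\xi)$ has the form $t_\delta\mu$, where $|t_\delta|_0$ is bounded and $D\pi(t_\delta)=e+o(1)$.

Let $\widetilde T=t\mu$ be as in Lemma~\ref{lem:lift}. Both $t$ and $t_\delta$ lie in $\Lambda^3\ker\theta$. On $\ker\theta$, passing from $|\cdot|_0$ to $g$ expands horizontal vectors by at most $C/(\eps\ell)$ and vertical vectors by $1/\eps$. Since $\ell\le\delta$, we get
\[
 |t-t_\delta|_g\le C\eps^{-3}\bigl(\ell^{-3}|D\pi(t-t_\delta)|+\ell^{-2}|t-t_\delta|_0\bigr)\le C\eps^{-3}\ell^{-3}(\sigma+o(1)).
\]
Consequently
\begin{equation}\label{eq:bulk}
 \|\W_i(\widetilde T-T_\delta)\|\le C\eps^{-3}(\sigma+o(1))\,m_i.
\end{equation}

Next we compare $\partial q_\xi$ with $\W\partial Q_\xi$. For a simplex $\tau$ of $q_\xi$, let $\W\tau$ be the image under $\W$ of the corresponding curved simplex in $Q_\xi$, and let $v_\tau$ be its first vertex in a fixed ordering of the lattice. Define inductively
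\[
 h\tau=v_\tau*(\tau-\W\tau-h\partial\tau),
\]
where $*$ denotes the cone. Then $\partial h+h\partial=\mathrm{id}-\W$. The chain $h\tau$ has norm at most $C$ and lies within distance $C$ of $v_\tau$. Put $h_i\tau=\lambda_i(v_\tau)\,h\tau$. As $\partial q_\xi$ has $12R^2$ triangles, \eqref{eq:push} gives
\begin{equation}\label{eq:bdry}
 \delta^{-3}\int\sum_{\tau\in\partial q_\xi}\lambda_i(v_\tau)\,d\mu(\xi)\le\frac CR\,m_i.
\end{equation}
Divide each cube into blocks $B$ of side $L_1$, with centers $\zeta_B$. In the same way,
\begin{equation}\label{eq:supply0}
 \delta^{-3}\int\sum_{B\subset q_\xi}\lambda_i(\zeta_B)\,d\mu(\xi)=(1+o(1))L_1^{-3}m_i.
\end{equation}

Take $\sigma$ to be a small multiple of $\eps^4$, then $\delta$ small, and then $R$ large. The left sides of \eqref{eq:bulk}--\eqref{eq:supply0} involve the measure $\delta^{-3}\mu$ only through the integrals of finitely many continuous functions. We replace this measure by a finite sum of point masses at points $\xi_a$ with weights $\mu_a>0$, weakly close to it. We call the $\xi_a$ \emph{anchors} and write $q_a=q_{\xi_a}$ and $Q_a=Q_{\xi_a}$. We may assume that the anchors are $\frac1{1000}$-dense in $G$, that $\delta^3\sum\mu_a=\|\rho\|$, and that
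\begin{equation}\label{eq:atoms}
 \Bigl|\delta^3\sum_a\mu_a\,\beta(e(\xi_a))-\int\beta(e)\,d\mu\Bigr|\le\eps\|\rho\|\,\|\beta\|_{C^1}
\end{equation}
for all $3$-forms $\beta$. Define
\[
 E_i=\W_i\Bigl(\widetilde T-\sum_a\mu_aQ_a\Bigr)-\sum_a\mu_a\,h_i\partial q_a,
 \qquad c_0=\sum_a\mu_aq_a+\sum_iE_i.
\]
Then $c_0$ is a cycle, and $E_i$ lies within distance $C$ of $p_i$. Give each block $B$ of $q_a$ the weight $\mu_B=\mu_a$. By our choices,
\begin{equation}\label{eq:budget}
 \|E_i\|\le\eps m_i,\qquad\sum_B\mu_B\lambda_i(\zeta_B)\ge\frac{m_i}{2L_1^3}\qquad\text{for all }i.
\end{equation}

\smallskip\noindent\emph{Step 2: Making the simplices fat.}
We define a chain map $\mathcal J$ on the complex generated by the simplices of the $q_a$ and the $E_i$. It fixes all vertices and all simplices in the supports of the $q_a$. For each other simplex $\tau$, in order of increasing dimension, set
\[
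 \mathcal J\tau=b_\tau*\mathcal J\partial\tau.
\]
Here $b_\tau$ is given by (J), applied to a vertex of $\tau$ and to the affine hulls of the shadows of the simplices of $\mathcal J\partial\tau$. There are at most $24$ of these. By induction there is $A_0$ such that the tetrahedra of $\mathcal JE_i$ are $A_0$-fat and lie within distance $A_0-2$ of $p_i$. Moreover,
\[
 \mathcal Jc_0=\sum_a\mu_aq_a+\sum_i\mathcal JE_i,\qquad\|\mathcal JE_i\|\le24\eps m_i.
\]
We take $L_1$ to be the block size which Lemma~\ref{lem:insert} assigns to $A_0$.

\smallskip\noindent\emph{Step 3: Making the coefficients positive.}
Write $\mathcal JE_i$ in terms of positive tetrahedra. Its negative coefficients have total size at most $24\eps m_i\le m_i/(4L_1^3)$. By \eqref{eq:budget} we can distribute them among the blocks, in portions $a_{i,\tau,B}\ge0$, so that
\[
 \sum_\tau a_{i,\tau,B}\le\tfrac12\mu_B\lambda_i(\zeta_B).
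\]
Lemma~\ref{lem:insert}\,(a) applies whenever $a_{i,\tau,B}>0$. Put
\[
 c_1=\mathcal Jc_0+\sum_{i,\tau,B}a_{i,\tau,B}\bigl(q(B,\tau)-q_B\bigr).
\]
This is a cycle. The added copies of $\tau$ cancel all negative terms of the $\mathcal JE_i$, and each block loses at most half of its weight. So $c_1$ is a positive combination of positive $A_1$-fat tetrahedra, for some $A_1\ge400+10C_0$. Its support $\K_1$ contains all the cubes $q_a$.

\smallskip\noindent\emph{Step 4: Killing the fundamental group.}
Let $\Delta$ be the following $2$-complex on the vertex set of $\K_1$. Its edges are all $A_1$-fat pairs. Its triangles are all $1000A_1$-fat triples which contain an anchor and whose edges are in $\Delta$. We claim that $\Delta$ is connected and simply connected, and that each of its edges lies in a triangle.

By the density of the anchors, the point in (J) can be taken to be an anchor, if we replace $C_0-1$ by $C_0$ and $\frac1{100}$ by $\frac1{200}$. Consider an edge of $\Delta$ of length $d$. Apply (J) to the midpoint of a minimizing geodesic and to the line through the shadow of the edge. We obtain a triangle of $\Delta$ whose other two edges have length at most $d/2+C_0$. By iteration, every edge loop is homotopic in $\Delta$ to one whose edges have length at most $3C_0$.

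Since $G$ is simply connected, such a loop bounds a triangulated disc whose vertices are labelled by vertices of $\Delta$, with adjacent labels at distance at most $4C_0$. Subdivide each interior edge of the disc at an anchor given by (J), avoiding the shadows of its two endpoints. Then cone each triangle from an anchor given by (J), avoiding the at most six lines through the shadows of its boundary edges. All resulting triangles belong to $\Delta$, so the loop is null-homotopic. The same subdivision applied to paths shows that $\Delta$ is connected. This proves the claim.

Let $L_2$ be the block size which Lemma~\ref{lem:insert} assigns to $1000A_1$. For a triangle $\tau$ of $\Delta$ with anchor $\xi_a$, let $B_\tau$ be the central block of side $L_2$ in $q_a$. Apply Lemma~\ref{lem:insert}\,(b), using new and distinct auxiliary vertices each time, and put
\[
 c=c_1+\epsilon\sum_\tau\bigl(q(B_\tau,\tau)-q_{B_\tau}\bigr).
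\]
For sufficiently small $\epsilon>0$, this cycle satisfies (1), and its support $\K$ contains $\K_1\cup\Delta$.

The complex $\K_1\cup\Delta$ is simply connected, since all its edges lie in $\Delta$. Attach to it each ball $q(B_\tau,\tau)$ along the union of its boundary, the triangle $\tau$, and the edge path joining them. This union is connected, so the resulting space is still simply connected. It maps onto $\K$, bijectively on vertices, so every edge loop of $\K$ lifts to it. This proves (2).

\smallskip\noindent\emph{Step 5: The current and its class.}
Every simplex used above projects into a small ball of $N$. So it has a straight realization in $N$, obtained from the affine simplex in a Euclidean embedding by the nearest point projection. On $\K$, this map is homotopic to $\Phi$.

The cycles $c-\mathcal Jc_0$ and $c_0-\W\widetilde T=\sum_a\mu_a(q_a-\W Q_a-h\partial q_a)$ are sums of cycles lying over small balls. The map $\mathcal J$ is chain homotopic to the identity through small simplices. Hence $c$ and $\W\widetilde T$ have the same class in $N$. The operator $\W$ is dual to the formation of Whitney forms, so $\W\widetilde T$ represents the image of $[\widetilde T]$ under the map $(\lambda_i)_i$ from $G$ to the nerve of the cover. The composition of this map with the straight realization is homotopic to $\pi$. Thus $\Phi_*c$ is homologous to $\pi_*\widetilde T=T$.

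If $\epsilon$ is small, then
\[
 \Bigl\|c-\sum_a\mu_aq_a\Bigr\|\le C\eps\sum_im_i=C\eps\ell^{-3}\|\rho\|.
\]
Each realized tetrahedron has volume at most $C\ell^3$, so this difference contributes at most $C\eps\|\rho\|\|\beta\|_{C^0}$ to $\Phi_*c(\beta)$. By (D), Lemma~\ref{lem:realize} and $\delta\le\eps$,
\[
 \Phi_*q_a(\beta)=\delta^3\bigl(\beta(e(\xi_a))+O(\eps)\|\beta\|_{C^1}\bigr).
\]
Together with \eqref{eq:atoms} and \eqref{eq:adm}, this gives the estimate in (3). \qed

\section{Prescribing the topology}\label{sec:topology}

\subsection{Localizing a surgery link}
The following lemma allows us to confine all changes of topology to given regions.

\begin{lemma}\label{lem:surgery}
Let $\Sigma$ and $M$ be closed connected oriented $3$-manifolds. Let $W_v\subset\Sigma$ be a non-empty finite family of disjoint compact connected $3$-dimensional submanifolds whose loops normally generate $\pi_1(\Sigma)$. Then there is a simple branched covering $p\colon\Sigma'\to\Sigma$ of degree three such that each $p^{-1}(W_v)$ is connected, and $M$ is obtained from $\Sigma'$ by surgery on a framed link in the interior of $\bigcup_vp^{-1}(W_v)$.
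\end{lemma}

\begin{proof}
Let $\Sigma'=\Sigma\#\Sigma\#\Sigma$, and let $p\colon\Sigma'\to\Sigma$ be branched over a two-component unlink $B$ with monodromies $(12)$ and $(23)$. Then $p$ is surjective on fundamental groups. By the Lickorish--Wallace theorem, $M$ is obtained from $\Sigma'$ by surgery on a framed link $\Lambda$. We modify $\Lambda$ and $p$ in three stages.

First we arrange that the projection of each component of $\Lambda$ is freely homotopic into some $W_v$. The projection of a component $\Lambda_1$ represents a product $g_1\cdots g_r$ of conjugates of loops in the $W_v$. If $r>1$, add to $\Lambda$ a framed knot $\Lambda_2$ whose projection represents $g_r$, together with a $0$-framed meridian of $\Lambda_2$. Then slide $\Lambda_1$ over $\Lambda_2$ so that its projection represents $g_1\cdots g_{r-1}$. Neither move changes the result of the surgery \cite[Chapter 5]{GS}. The new meridian is null-homotopic, so we conclude by induction.

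Second, we move the link over the $W_v$. By general position, $p$ embeds $\Lambda$ in $\Sigma\setminus B$. The link $p(\Lambda)$ is homotopic to a link $\Lambda_0$ in the interior of $\bigcup_vW_v$. So finitely many crossing changes make it isotopic to $\Lambda_0$. We show that each of them can be achieved by an isotopy of $\Lambda$.

A crossing change pushes a finger of $p(\Lambda)$ along an arc $a$ and through the strand at the endpoint of $a$. We may assume that $a$ avoids $B$. If the lift of $a$ which starts on $\Lambda$ does not end on $\Lambda$, then the finger move lifts to an isotopy of $\Lambda$. Otherwise, choose a meridian loop of $B$, based near the endpoint of $a$, whose monodromy moves the sheet containing $\Lambda$. Such a loop exists because meridian loops realize all three transpositions. Push a small piece of $a$ along the tail of this loop and across $B$. This is an isotopy of $a$ in the complement of $p(\Lambda)$, so it does not affect the link type produced by the crossing change. The lift of the new arc no longer ends on $\Lambda$, as required. After all the crossing changes, we compose $p$ with a diffeomorphism of $\Sigma$ isotopic to the identity and obtain $p(\Lambda)=\Lambda_0$.

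Third, choose a small ball in each $W_v\setminus\Lambda_0$. Join it to $B$ by two arcs which determine distinct transpositions. We take all these arcs disjoint from each other and from $\Lambda_0$. Drag $B$ along them into the balls by an isotopy fixing $\Lambda_0$, and change $p$ accordingly. The preimage of each ball is now connected, and hence so is each $p^{-1}(W_v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:branched}}
Choose $\eps$ small in terms of $\alpha$, and let $\sigma$, $c$, $\K$ and $\Phi$ be as in Proposition~\ref{prop:cycle}. The tangent planes of all the sheets $S_\tau$ satisfy condition (1) of the theorem. The cycles supported on $\K$ form a rational vector space, and their class in $N$ is a rational linear function. After an arbitrarily small change of the coefficients, we may therefore assume that $n_0c$ is integral for some integer $n_0>0$. If $[T]$ is rational, we can do so without changing the class.

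It remains to find a branched immersion $f\colon M\to N$ which locally takes values in the sheets, respects their orientations, and satisfies $f_*[M]=3n_0\Phi_*c$.

\smallskip\noindent\emph{Step 1: Gluing the tetrahedra.}
Take as many copies of each tetrahedron as its coefficient in $n_0c$. Since $c$ is a cycle, we can glue their faces in pairs, where each pair lies over one triangle of $\K$ and carries opposite orientations. Identify also all vertices lying over the same vertex of $\K$. The resulting space $X$ is an oriented $3$-manifold away from its vertices. Let $f_0\colon X\to N$ be the map induced by $\Phi$.

Two tetrahedra glued along a triangle $\tau$ are both positive, so their shadows lie on opposite sides of the shadow of $\tau$. By Lemma~\ref{lem:realize}, $f_0$ is an orientation-preserving local homeomorphism into $S_\tau$ near the open triangle. Thus $f_0$ is an immersion off the $1$-skeleton.

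Near the interior of a copy of an edge $\tau$, the map $f_0$ takes values in $S_\tau$, and only the edge itself is mapped to the smooth arc $\Phi(\tau)$. So $f_0$ is there a cyclic branched covering. Similarly, near a vertex $v$ it takes values in $S_v$, and only $v$ is mapped to $\Phi(v)$.

Let $b_v\subset S_v$ be a small round ball about $\Phi(v)$, so small that the images of the edges at $v$ are transverse to all concentric spheres in it. Let $C_v$ be its preimage near $v$. The distance from the center pulls back to a proper submersion on $C_v\setminus\{v\}$. Therefore $C_v$ is a cone over a closed surface, possibly disconnected, which is a branched cover of $\partial b_v$.

\smallskip\noindent\emph{Step 2: Joining the copies of each edge.}
For each edge $\tau$ of $\K$, choose a thin tube $D^2\times I\subset S_\tau$ around $\Phi(\tau)$, with its ends on the two spheres $\partial b_v$. Each copy of $\tau$ in $X$ has a tube around it which covers $D^2\times I$ cyclically. We choose all these tubes in $X$ disjoint.

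The tubes over $\tau$ together induce a covering of $\partial D^2$. Write its monodromy as a product of transpositions which generate a transitive group. This gives a simple branched covering $F_\tau\to D^2$ with the same boundary values, where $F_\tau$ is a \emph{connected} surface. Remove the interiors of the cones from $X$, and replace the tubes over each $\tau$ by $F_\tau\times I$. We obtain a compact oriented $3$-manifold $Y$ with a branched immersion, again denoted by $f_0$. Its boundary is a disjoint union of surfaces $\partial_vY$, and $f_0$ restricts to branched coverings $\partial_vY\to\partial b_v$.

Let $\widehat Y$ be obtained by coning off each $\partial_vY$. We claim that $\widehat Y$ is connected and simply connected. Let $\Gamma$ be the $1$-skeleton of $\K$. Let $U_0\subset X$ be the union of the old cones and tubes, and let $U\subset\widehat Y$ be the union of the new cones and the products $F_\tau\times I$. Collapsing the cones to vertices and the cross-sections to points gives maps $U_0\to\Gamma$ and $U\to\Gamma$ which agree on the common frontier. As the $F_\tau$ are connected, the second map is an isomorphism on $\pi_0$ and $\pi_1$. By van Kampen's theorem, the same holds for
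\[
 \widehat Y\to\widehat Y\cup_U\Gamma=X\cup_{U_0}\Gamma.
\]
Since $U_0$ deformation retracts to the $1$-skeleton of $X$, the last space is homotopy equivalent to $X$ with all copies of each edge identified. This is a cell complex with $1$-skeleton $\Gamma$ whose $2$-cells are copies of the triangles of $\K$, each occurring at least once. Its fundamental group is $\pi_1(\K)=1$, which proves the claim.

\smallskip\noindent\emph{Step 3: Filling in the vertices.}
Choose compact connected oriented $3$-manifolds $W_v$ with boundary $\partial_vY$, and form the closed oriented manifold $\Sigma=Y\cup\bigcup_vW_v$. Collapsing each $W_v$ to a point gives $\widehat Y$. Hence $\Sigma$ is connected, and the loops in the $W_v$ normally generate $\pi_1(\Sigma)$. Lemma~\ref{lem:surgery} gives a branched covering $p\colon\Sigma'\to\Sigma$ and a decomposition
\[
 M=p^{-1}(Y)\cup\bigcup_vW_v',
\]
where $W_v'$ is the connected manifold obtained from $p^{-1}(W_v)$ by surgery.

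By general position, the branch link of $p$ is transverse to $\partial Y$ and disjoint from the branch arcs of $f_0$. Then $f=f_0\circ p$ is a branched immersion on $p^{-1}(Y)$. It restricts to branched coverings $\partial W_v'\to\partial b_v$ of degree at least three, with all local degrees at most two. After moving the branch arcs slightly near their ends, inside the sheets, these coverings have distinct branch values and are simple. By Theorem~\ref{thm:BE}, they extend to simple branched coverings $W_v'\to b_v$. After smoothing the branch curves, this extends $f$ to a branched immersion of $M$ which locally takes values in the sheets.

The replacements over the tubes and over the balls do not change the degrees over them. Therefore $f_*[M]=3(f_0)_*[X]=3n_0\Phi_*c$, and the theorem holds with $n=3n_0$. \qed

\end{document}
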